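\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathscr M}
\newcommand{\cK}{\mathscr K}
\newcommand{\cG}{\mathscr G}
\newcommand{\cB}{\mathscr B}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\LL}{\mathsf L}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Small balls without ellipticity]{Small ball probabilities for the stochastic heat equation without ellipticity}
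\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be an $\R^d$-valued solution, started from zero, of
\[
\partial_tu=\tfrac12\partial_x^2u+g(t,x,u)+\sigma(t,x,u)\dot W
\]
on a circle, and let $p(\eps)$ be the probability that $|u|\le\eps$ up to time $T$. Athreya, Joseph and Mueller estimated $p(\eps)$ for Lipschitz, uniformly elliptic $\sigma$. We remove the ellipticity, assuming only a compatibility condition on the drift which is automatic in their setting. For $d=1$ we show that $p(\eps)\ge\exp(-C\eps^{-6})$ for every bounded measurable $\sigma$, and we identify $\lim\eps^6\log p(\eps)$ when $\sigma$ is continuous at $u=0$. The same holds for systems in which $\sigma$ has bounded condition number wherever it is nonzero. For an arbitrary bounded Lipschitz matrix $\sigma$ we prove the lower bound up to a power of $\log(1/\eps)$ in the exponent, and we show that the limit can then fail to exist.
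\end{abstract}
\maketitle

\section{Introduction}

This article concerns the probability that a solution of the stochastic heat equation
\begin{equation}\label{she}
\partial_tu(t,x)=\frac12\,\partial_x^2u(t,x)+g(t,x,u(t,x))+\sigma(t,x,u(t,x))\,\dot W(t,x)
\end{equation}
remains uniformly small. Here $u$ takes values in $\R^d$, the variable $x$ lies on the circle $\T=\R/J\Z$, and $\dot W$ is a $d$-dimensional space-time white noise. We take $u(0,\cdot)=0$ and put
\[
p(\eps)=P\Big(\sup_{0\le t\le T,\ x\in\T}|u(t,x)|\le\eps\Big).
\]
Our main result, Theorem \ref{th:main}, estimates $p(\eps)$ when the matrix $\sigma$ is allowed to be singular or to vanish. Theorem \ref{th:example} shows that degenerate systems need not have a small ball constant. Theorem \ref{th:support} transfers the estimates to balls around controlled paths.

The classical theory of small balls deals mostly with Gaussian processes; see the survey \cite{LS01}. For \eqref{she} the problem was taken up by Athreya, Joseph and Mueller \cite[Theorem 1.1]{AJM21}. They assume that $g$ is bounded and that $\sigma$ is symmetric, uniformly elliptic and Lipschitz in $u$, and they prove that
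\[
c\,\eps^{-6}\le-\log p(\eps)\le C\eps^{-6-\delta}
\]
for every $\delta>0$ and all small $\eps$. When the Lipschitz constant is small they can take $\delta=0$. They also ask whether $\eps^6\log p(\eps)$ converges \cite[Remark 1.1(c)]{AJM21}.

Their method has been carried over to H\"older semi-norms \cite{FJK23}, and to colored noise and compact manifolds \cite{Che22,Che26}. Han \cite{Han23} treats uniformly elliptic, $\alpha$-H\"older coefficients for $d=1$, and obtains $-\log p(\eps)\le C\eps^{-2-4\beta}$ for $\beta>2-\alpha$. Gaussian equations on bounded domains are studied in \cite{HL26}. Khoshnevisan, Kim and Mueller \cite{KKM24} find a small ball constant for a different event, which involves one spatial point and a shrinking time interval. As far as we know, the estimates of $p(\eps)$ in the literature all assume uniform ellipticity when $\sigma$ depends on $u$.

Ellipticity matters because lower bounds are proved by adding, through Girsanov's theorem, a drift that returns the solution to zero. Such a drift can act only where the noise acts, and only in the directions of the noise. In finite dimensions this is a real obstruction. The planar diffusion $dX=(X+e_1)^\perp dB$, $X_0=0$, satisfies $|X_t+e_1|^2=e^t$, so its small ball probabilities are zero. We will see that this cannot happen for \eqref{she} with Lipschitz $\sigma$ and no drift.

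\subsection{Main Results}

Fix $T,J>0$. We write $D=[0,T]\times\T$ and $z=(t,x)$, and $\|\cdot\|_\infty$ is the supremum norm on $D$. The symbol $|\cdot|$ stands for the Euclidean norm of a vector, the operator norm of a matrix, the distance to $0$ on $\T$, or the measure of a set. Let $G(t,x)$ be the heat kernel of $\frac12\partial_x^2$ on $\T$, and let $G_t$ be its semigroup. For a vector field $f$ and a predictable $d\times d$ matrix field $\varphi$, set
\begin{align*}
G\star f(t,x)&=\int_0^t\!\!\int_\T G(t-s,x-y)f(s,y)\,dy\,ds,\\
N[\varphi](t,x)&=\int_0^t\!\!\int_\T G(t-s,x-y)\varphi(s,y)\,W(dy\,ds).
\end{align*}
The second integral is that of Walsh \cite{Wal86}. A \emph{solution} is a continuous adapted field, on any filtered space $(\Omega,\cF,\cF_t,P)$ carrying an $\cF_t$-white noise, such that
\[
u=G\star g(\cdot,u)+N[\sigma(\cdot,u)].
\]
We do not assume that solutions are unique.

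All coefficients are Borel, and $\sigma$ need not be symmetric. Our standing assumption is
\begin{equation}\label{standing}
|\sigma|\le\cM,\qquad g=\sigma k+b\quad\text{with}\quad|k(z,u)|\le\cG,\quad|b(z,u)|\le\cB|u|.
\end{equation}
For $d=1$ the condition on the drift just says that $|g|\le\cG|\sigma|+\cB|u|$. Some such condition is needed, as the case $\sigma=0$, $g=1$ shows.

We say that a $d\times d$ matrix $A$ has \emph{distortion at most} $\cK$ if either $A=0$, or $A$ is invertible and $|A||A^{-1}|\le\cK$. Some of our statements assume that
\begin{equation}\label{distortion}
\sigma(z,u)\text{ has distortion at most }\cK\text{ for all }z,u.
\end{equation}
\emph{For $d=1$ this always holds, with $\cK=1$.}

Finally, for a constant matrix $A$ and $T=J=1$, define
\[
\Lambda(A)=-\lim_{\eps\to0}\eps^6\log P(\|N[A]\|_\infty\le\eps),
\]
and let $\lambda$ be the value for $d=1$, $A=1$. By Proposition \ref{prop:gauss} below, the limit exists, $0<\lambda<\infty$, and $\Lambda(A)\ge\lambda|A|^6$, with equality for $d=1$. Put
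\[
\cI=\int_0^T\!\!\int_\T\Lambda\big(\sigma(t,x,0)\big)\,dx\,dt .
\]

\begin{thm}\label{th:main}
Assume \eqref{standing}, and let $u$ be any solution of \eqref{she} with $u(0,\cdot)=0$.
\begin{enumerate}
\item[(a)] If \eqref{distortion} holds, then for $0<\eps\le\cM\sqrt J$,
\[
p(\eps)\ge\exp\Big(-\cG^2TJ-\mathbf C_0\,d^4\cK^2\cM^6e^{6\cB T}\,\frac{TJ}{\eps^6}\Big),
\]
where $\mathbf C_0$ is an absolute constant.
\item[(b)] If $\sigma(z,\cdot)$ is continuous at $0$ for almost every $z$, then
\[
\limsup_{\eps\to0}\eps^6\log p(\eps)\le-\cI .
\]
If \eqref{distortion} holds as well, then $\lim_{\eps\to0}\eps^6\log p(\eps)=-\cI$.
\item[(c)] Suppose that $\sigma$ and $b$ are Lipschitz in $u$ with constant $\cD$; condition \eqref{distortion} is not assumed. There are $\mathbf C_1,\eps_0>0$, depending on $d,T,J,\cM,\cG,\cD$, such that for $0<\eps<\eps_0$,
\[
p(\eps)\ge\exp\Big(-\mathbf C_1\frac{\log^{12}(1/\eps)}{\eps^6}\Big).
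\]
\end{enumerate}
\end{thm}

The hypotheses of \cite{AJM21} imply \eqref{distortion}, and they imply \eqref{standing} with $k=\sigma^{-1}g$ and $\cB=0$. In that setting (a) removes the loss $\eps^{-\delta}$, uniformly in $T$, and (b) gives the small ball constant. The main point, however, is the degenerate case. For a single equation, (a) asks nothing of $\sigma$ except boundedness. For every Lipschitz system satisfying \eqref{standing}, (b) and (c) give
\[
-\log p(\eps)=\eps^{-6+o(1)},
\]
unless $\sigma(\cdot,0)$ vanishes almost everywhere.

It is natural to hope that the limit in (b) holds for all Lipschitz systems. This is false.

\begin{thm}\label{th:example}
Let $d=2$ and $g=0$. There are a bounded Lipschitz function $f:\R\to\R$ with $f(0)=0$, and a constant $c>0$, such that for
$\sigma(u)=\left(\begin{smallmatrix}1&0\\ f(u_1)&0\end{smallmatrix}\right)$,
\[
\limsup_{\eps\to0}\eps^6\log p(\eps)=-\lambda TJ,\qquad
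\liminf_{\eps\to0}\eps^6\log p(\eps)\le-(\lambda+c)TJ .
\]
\end{thm}

Without ellipticity a solution cannot be expected to follow every smooth path. The natural centers for small balls are the controlled paths. These appear in the qualitative support theorem of \cite{BMS95}; see \cite{HS22} for support theorems for systems with smooth coefficients.

\begin{thm}\label{th:support}
Let $\sigma$ and $g$ be Lipschitz in $u$, uniformly in $z$, with $\sigma$ and $g(\cdot,0)$ bounded. Let $u$ solve \eqref{she} with a continuous initial profile $u_0$. Given a bounded Borel function $k:D\to\R^d$, let $h$ be the mild solution of
\[
\partial_th=\tfrac12\partial_x^2h+g(z,h)+\sigma(z,h)k,\qquad h(0,\cdot)=u_0 .
\]
Then Theorem \ref{th:main} holds for $P(\|u-h\|_\infty\le\eps)$, with $\sigma(z,h(z))$ in place of $\sigma(z,0)$.
\end{thm}

\begin{rem}\label{rem}
(a) We do not know whether the logarithm in Theorem \ref{th:main}(c) can be removed. We have not tried to optimize its power.

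(b) Our proof of Theorem \ref{th:main}(a) works for arbitrary predictable coefficients. No such proof of (c) is possible. Take $d=2$ and $m(t)=\int_\T N[\varphi](t,x)\,dx$, where $\varphi$ has second column zero. Let its first column be $e_1$ until time $T/2$, and $m(t)^\perp/|m(t)|$ afterwards. It\^o's formula gives $|m(T)|^2\ge JT/2$, so $\|N[\varphi]\|_\infty\ge\sqrt{T/(2J)}$ almost surely. Thus (c) relies on the fact that $\sigma$ sees the solution at only one point.
\end{rem}

We use two different arguments for the lower bounds. For (a) we add a drift that blows up at the boundary of the ball and is proportional to the local variance of the noise. The drift then disappears only where the noise does, and it dominates the It\^o correction however degenerate $\sigma$ is. An iteration over level sets, in the spirit of De Giorgi, shows that it has bounded cost per space-time box of size $\eps^4\times\eps^2$. The use of a singular drift to keep a solution away from a level goes back to Mueller \cite{Mue98}.

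For (c) we cut time into short steps, as in \cite{AJM21}. During one step, distant parts of the circle make almost independent, centered contributions. A rounding argument of B\'ar\'any and Grinberg \cite{BG81} selects outcomes in which these contributions cancel one another. It needs no nondegeneracy.

Section \ref{sec:red} proves Theorem \ref{th:support}, removes the drift $\sigma k$, and states three key propositions. Section \ref{sec:prelim} collects the tools. Section \ref{sec:props} proves the propositions, and Section \ref{sec:thms} deduces Theorems \ref{th:main} and \ref{th:example}.

\emph{Convention on constants:} The letters $C$ and $c$ denote positive constants that can differ between occurrences, while $C_1,C_2,\dots$ stay fixed. Unless they are called absolute, constants may depend on $d,T,J$ and on the bounds assumed for the coefficients. The $L^p(\Omega)$ norm is $\|\cdot\|_p$.

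\section{Some reductions and the key propositions}\label{sec:red}

\subsection{Proof of Theorem \ref{th:support}}
The field $v=u-h$ starts from $0$. It solves \eqref{she} with noise coefficient $\tilde\sigma(z,v)=\sigma(z,h(z)+v)$ and drift $-\tilde\sigma k+b$, where
\[
b(z,v)=g(z,h+v)-g(z,h)+\big(\sigma(z,h+v)-\sigma(z,h)\big)k .
\]
This $b$ is Lipschitz in $v$ and vanishes at $v=0$, so Theorem \ref{th:main} applies. \qed

\subsection{Reduction to the case $k\equiv0$}\label{sec:girsanov}
If $f$ is bounded and predictable, and
\begin{equation}\label{girsanov}
\frac{dQ}{dP}=\exp\Big(\int_Df\cdot dW-\frac12\int_D|f|^2\Big),
\end{equation}
then $\dot W-f$ is a white noise under $Q$ \cite{All98}. Take $f=-k(\cdot,u)$. Under $Q$ the field $u$ solves \eqref{she} with drift $b$. For $q>1$ we have $E(dQ/dP)^q\le\exp(q(q-1)\cG^2TJ/2)$. By H\"older's inequality, every event $A$ satisfies
\begin{equation}\label{holder}
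Q(A)\le P(A)^{1-1/q}\exp\big((q-1)\cG^2TJ/2\big),
\end{equation}
and the same holds with $P$ and $Q$ exchanged.

The choice $q=2$ reduces (a) and (c) to the case $k=0$. Letting $\eps\to0$ and then $q\to\infty$ shows that the upper and lower limits of $\eps^6\log p(\eps)$ are the same under $P$ and $Q$. So (b) is reduced to $k=0$ as well. When $k=0$, Gronwall's inequality gives
\begin{equation}\label{gronwall}
\|u\|_\infty\le e^{\cB T}\,\|N[\sigma(\cdot,u)]\|_\infty .
\end{equation}

\subsection{Key propositions}
The first proposition is a lower bound for general stochastic convolutions.

\begin{prop}\label{prop:pred}
Let $\varphi$ be predictable with distortion at most $\cK$. Suppose that $|\varphi|\le\psi\le\cM$ for a deterministic function $\psi$. There is an absolute constant $C$ such that for $0<\eps\le\cM\sqrt J$,
\[
P(\|N[\varphi]\|_\infty\le\eps)\ge\exp\bigg(-Cd^4\cK^2\Big(\frac1{TJ}\int_D\frac{\psi^2}{\cM^2}\Big)^{1/3}\frac{\cM^6TJ}{\eps^6}\bigg).
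\]
\end{prop}

The second identifies the constant in the Gaussian case.

\begin{prop}\label{prop:gauss}
The limit defining $\Lambda(A)$ exists, is finite and is continuous in $A$. We have $\lambda>0$ and $\Lambda(A)\ge\lambda|A|^6$, with equality for $d=1$. For every bounded, deterministic, Borel $\varphi$,
\[
\lim_{\eps\to0}\eps^6\log P(\|N[\varphi]\|_\infty\le\eps)=-\int_D\Lambda(\varphi(z))\,dz .
\]
\end{prop}

The third describes one time step in the proof of Theorem \ref{th:main}(c).

\begin{prop}\label{prop:step}
Assume the hypotheses of Theorem \ref{th:main}(c), with $k=0$. There is a constant $C$ such that the following holds for all small $\tau$, with $\LL=\log(1/\tau)$. Let $u$ solve \eqref{she} from any deterministic continuous profile, and put $N=N[\sigma(\cdot,u)]$ and $Y=N(\tau,\cdot)$. Let $q:\T\to\R^d$ be deterministic with $\int_\T|q|\le1$. Then, with probability at least $\exp(-C\tau^{-1/2})$,
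\begin{equation}\label{step}
\sup_{[0,\tau]\times\T}|N|\le C\tau^{1/4}\LL,\qquad
\sup_{0\le x\le J}\Big|\int_0^xY\Big|\le C\tau^{3/4}\LL,\qquad
\int_\T q\cdot Y\le\tau^2 .
\end{equation}
\end{prop}

The first inequality in \eqref{step} is typical. The second is not, since these integrals are usually of order $\tau^{1/2}$. The third will prevent the contributions of different steps from adding up.

\section{Preliminaries}\label{sec:prelim}

\subsection{Heat Kernel and Noise Term Estimates}
The function $G(t,\cdot)$ is the density of a centered normal variable of variance $t$, taken modulo $J$. Consequently
\begin{equation}\label{kernel}
G(t,x)\le J^{-1}+t^{-1/2},\qquad\int_\T|\partial_xG(t,x)|\,dx\le t^{-1/2}.
\end{equation}
A real stochastic integral whose quadratic variation is at most $v$ exceeds $y$ in modulus with probability at most
\begin{equation}\label{expmart}
2\exp(-y^2/2v).
\end{equation}
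The Burkholder--Davis--Gundy inequality, with the constant of \cite{CK91}, gives for $p\ge2$
\begin{equation}\label{bdg}
\Big\|\int_Df\,dW\Big\|_p\le C\sqrt p\,\Big(\int_D\|f(z)\|_p^2\,dz\Big)^{1/2}.
\end{equation}
Combine this with the $L^2$ bounds on increments of $G$ \cite[Lemma 3.1]{AJM21}. For every predictable $\varphi$ with $|\varphi|\le a$ we get
\begin{equation}\label{increments}
\|N[\varphi](t,x)-N[\varphi](t',x')\|_p\le Ca\sqrt p\,\big(|t-t'|^{1/4}+|x-x'|^{1/2}\big).
\end{equation}

We use Kolmogorov's criterion in the following form. Let $R$ be a continuous field on a rectangle with sides at most $1$, and let $p\ge32$. Then
\begin{equation}\label{kolm}
\|R(z)-R(z')\|_p\le A|z-z'|^{1/8}\ \ \forall z,z'
\quad\Longrightarrow\quad
\Big\|\sup_{z,z'}|R(z)-R(z')|\Big\|_p\le CA .
\end{equation}
Here $C$ is absolute, because dyadic chaining produces the series $\sum_j4^{j/p}2^{-j/8}$. Apply \eqref{kolm}, after rescaling, on boxes of size $\tau\times\sqrt\tau$, and use Markov's inequality with $p$ a small multiple of $y^2$. For $|\varphi|\le a$ and $\tau\le T$ this gives, as in \cite[Lemma 3.4]{AJM21},
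\begin{equation}\label{tail}
P\Big(\sup_{[0,\tau]\times\T}|N[\varphi]|>ya\tau^{1/4}\Big)\le C\tau^{-1/2}e^{-cy^2}.
\end{equation}

We also use locality of the stochastic integral. If $\varphi=\varphi'$ up to a stopping time, then $N[\varphi]=N[\varphi']$ up to that time.

\subsection{Gaussian Estimates}
All Gaussian fields below are centered, continuous and $\R^d$-valued. For such a field put
\[
\cE_X(\eps)=-\log P(\sup|X|\le\eps).
\]
Anderson's inequality \cite{And55} states that $P(\sup|X+f|\le\eps)\le P(\sup|X|\le\eps)$ for deterministic $f$. Hence adding an independent field can only increase $\cE_X$. In particular, for deterministic $\varphi$, the quantity $\cE_{N[\varphi]}$ is increasing in $\varphi\varphi^{\mathsf T}$.

The Gaussian correlation inequality \cite{Roy14} states that $\mu(A\cap B)\ge\mu(A)\mu(B)$ for a centered Gaussian measure $\mu$ and closed, convex, symmetric sets $A,B$. Thus $\cE_X$ is subadditive in the index set. Also, for jointly Gaussian $X,Y$ and $0<\beta<1$,
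\begin{equation}\label{gci}
\cE_{X+Y}(\eps)\le\cE_X((1-\beta)\eps)+\cE_Y(\beta\eps).
\end{equation}

The next lemma is a case of Talagrand's entropy bound; see \cite[Section 7]{Led96}. We include the proof because we need the dependence on $A$.

\begin{lem}\label{lem:tal}
Let $X$ be a Gaussian field and $A,\alpha>0$. Suppose that for each $\rho>0$ there is a set $S_\rho$, possibly empty, of at most $A\rho^{-\alpha}$ indices such that every $X(z)$ is within $L^2$ distance $\rho$ of $\{0\}\cup\{X(z'):z'\in S_\rho\}$. Then $\cE_X(\eps)\le C(\alpha,d)A\eps^{-\alpha}$ for all $\eps>0$.
\end{lem}

\begin{proof}
Let $\rho_j=2^{-j}\eps$ for $j\in\Z$. The set $S_{\rho_j}$ is empty for very negative $j$. Link each $X(z)$, $z\in S_{\rho_j}$, to a nearest element of $\{0\}\cup X(S_{\rho_{j-1}})$. The difference has $L^2$ norm at most $2\rho_j$. If all differences at each level $j$ have modulus at most $2^{-|j|/2}\eps/6$, then almost surely $\sup|X|\le\eps$. With $\xi$ a standard normal variable, the correlation inequality gives
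\[
\cE_X(\eps)\le-dA\eps^{-\alpha}\sum_{j\in\Z}2^{j\alpha}\log P\Big(|\xi|\le\frac{2^{j-|j|/2}}{12\sqrt d}\Big),
\]
and the series converges.
\end{proof}

Call a Gaussian field $R$ \emph{negligible} if $\eps^6\cE_R(\eps)\to0$. By \eqref{gci}, adding a negligible field affects neither the existence nor the value of $\lim\eps^6\cE_X(\eps)$. This way of discarding smoother terms is due to Li \cite{Li99}. A field that is Lipschitz in $L^2$ on a compact subset of the plane, or of $D$, is negligible by Lemma \ref{lem:tal} with $\alpha=2$.

\begin{lem}\label{lem:negl}
Let $R$ be a Gaussian field on a closed rectangle, with
\[
\|R(t,x)-R(t',x')\|_2\le C\big(|t-t'|^{1/4}+|x-x'|^{1/2}\big).
\]
If $R$ is Lipschitz in $L^2$ on compact subsets of the interior, then $R$ is negligible.
\end{lem}

\begin{proof}
For small $r$, cover the rectangle by one compact subset of its interior and at most $Cr^{-2}$ boxes of size $r^2\times r$ along its boundary. On each box apply Lemma \ref{lem:tal}, with $\alpha=6$ and $A=Cr^3$, to $R$ minus its value at a corner. Confining the corner value costs $O(\log(1/\eps))$. By subadditivity, $\limsup\eps^6\cE_R(\eps)\le Cr$. Let $r\to0$.
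\end{proof}

\subsection{Balancing Estimates}
We write points of $\R^{d+1}$ as $\xi=(\xi',\xi'')$, with $\xi'\in\R^d$ and $\xi''\in\R$. In this subsection constants depend only on $d$. The first lemma is the rounding argument of \cite{BG81}, with one extra coordinate that is controlled from one side.

\begin{lem}\label{lem:bg}
Let $S_1,\dots,S_m$ be finite subsets of the ball of radius $4$ in $\R^{d+1}$, and let $a_j$ lie in the convex hull of $S_j$. There are $s_j\in S_j$ such that
\[
\max_{l\le m}\Big|\sum_{j\le l}(s_j'-a_j')\Big|\le8d,\qquad\sum_{j\le m}s_j''\le\sum_{j\le m}a_j''.
\]
\end{lem}

\begin{proof}
At stage $l$ we construct probability measures $\mu_j$ on $S_j$, $j\le l$. At most $d$ of them will not be point masses, and their means $\bar\mu_j$ will satisfy
\[
\sum_{j\le l}\bar\mu_j'=\sum_{j\le l}a_j',\qquad\sum_{j\le l}\bar\mu_j''\le\sum_{j\le l}a_j''.
\]
To pass from stage $l-1$ to stage $l$, append a measure on $S_l$ with mean $a_l$. Consider all families of $l$ probability measures that are supported within the present supports and satisfy the displayed equality. They form a nonempty polytope, defined by nonnegativity and $l+d$ equations. Move to a vertex that minimizes $\sum_j\bar\mu_j''$. A vertex has at most $l+d$ nonzero coordinates, so at most $d$ of its measures are not point masses.

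After stage $m$, let $s_j$ be a point of the support of $\mu_j$ with the least last coordinate. A point mass never changes at a later stage. Hence $s_j$ differs from the stage $l$ mean for at most $d$ indices $j\le l$, and by at most $8$ in each case.
\end{proof}

\begin{lem}\label{lem:balance}
Let $\omega_1,\dots,\omega_{2m}$ be independent, with $m\ge2$ and indices taken modulo $2m$. Let the vector $\xi_j\in\R^{d+1}$ and the event $B_j$ be determined by $(\omega_j,\omega_{j+1})$. Suppose that
\[
|\xi_j|\le1,\qquad|E\xi_j|\le\eta,\qquad P(B_j^c)\le\eta^2,
\]
where $\eta>0$ is sufficiently small depending on $d$. Then, with probability at least $\eta^{2(d+2)m}$, all the $B_j$ occur and
\begin{equation}\label{balanced}
\max_l\Big|\sum_{j\le l}\xi_j'\Big|\le C(1+m\eta),\qquad\sum_j\xi_j''\le Cm\eta .
\end{equation}
\end{lem}

\begin{proof}
First consider $m$ \emph{independent} pairs $(\zeta_j,A_j)$ with $|\zeta_j|\le4$, $|E\zeta_j|\le2\eta$ and $P(A_j^c)\le2\eta$. Partition the ball of radius $4$ into at most $C\eta^{-d-1}$ pieces of diameter at most $\eta$. Call a piece $H$ heavy for $j$ if $P(A_j,\ \zeta_j\in H)\ge\eta^{d+2}$. Let $S_j$ contain one point from each piece that is heavy for $j$.

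With probability at least $1-C\eta$, the event $A_j$ occurs and $\zeta_j$ lies in a heavy piece. Taking the conditional mean on this event shows that the convex hull of $S_j$ contains a point of norm at most $C\eta$. Choose $s_j$ by Lemma \ref{lem:bg}. With probability at least $\eta^{(d+2)m}$, every $A_j$ occurs and every $\zeta_j$ lies in the piece of $s_j$. On that event the $\zeta_j$ satisfy \eqref{balanced}.

We apply this twice. Let $\mathcal H$ be generated by the $\omega_j$ with $j$ even. For even $j$ put
\[
\zeta_j=E[\xi_{j-1}+\xi_j\mid\mathcal H],\qquad
A_j=\big\{P(B_{j-1}^c\cup B_j^c\mid\mathcal H)\le\eta\big\}.
\]
These depend only on $\omega_j$, and $P(A_j^c)\le2\eta$ by Markov's inequality. For odd $j$ put
\[
\zeta_j=\xi_{j-1}+\xi_j-E[\xi_{j-1}+\xi_j\mid\mathcal H],\qquad A_j=B_{j-1}\cap B_j .
\]
Given $\mathcal H$, the odd pairs are independent and the $\zeta_j$ are centered. If all the even $A_j$ occur, then $P(A_j^c\mid\mathcal H)\le2\eta$ for odd $j$.

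So the independent case applies to the even indices, and then conditionally to the odd ones. Each $\xi_j$ is the sum of two terms of norm at most $2$, one appearing in $\zeta_j$ and the other in $\zeta_{j+1}$. The sequences $(\xi_j)$ and $(\zeta_j)$ therefore have the same total, and their partial sums differ by at most $4$.
\end{proof}

\section{Proofs of the key propositions}\label{sec:props}

\subsection{Proof of Proposition \ref{prop:pred}}
In this subsection $C$ and $c$ are absolute. Let $\ell=\eps^2/(d\cM^2)$. By the scaling of white noise, $\sqrt d\,\eps^{-1}N[\varphi](\ell^2t,\ell x)$ is a stochastic convolution with integrand $\cM^{-1}\varphi(\ell^2t,\ell x)$. It lives on a circle of length $J/\ell\ge1$, and the new domain has area $d^3\cM^6TJ\eps^{-6}$. We may therefore assume that $\cM=1$ and $J\ge1$. Writing $N=N[\varphi]$, we must prove that
\begin{equation}\label{goal}
-\log P\Big(\max_i\|N_i\|_\infty\le1\Big)\le Cd\cK^2\Big(\int_D\psi^2\Big)^{1/3}(TJ)^{2/3}.
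\end{equation}

Fix $0<\delta\le1/64$. Let $T_\delta$ be the first time at which $|N_i(t,x)|=1-\delta$ for some $i$ and $x$, or $T$ if there is no such time. Put
\[
F(y)=\frac{\sgn y}{(1-|y|)^{11}},\qquad w=|\varphi|^2\one_{\{t\le T_\delta\}},\qquad
f=-w\,\varphi^{-1}\big(F(N_1),\dots,F(N_d)\big)^{\mathsf T}.
\]
Products containing $w$ are taken to be zero where $w=0$. The field $f$ is bounded and predictable, and
\begin{equation}\label{fbound}
|f|^2\le\cK^2w\sum_iF(N_i)^2 .
\end{equation}
Define $Q$ by \eqref{girsanov}. Each coordinate $X=N_i$ satisfies
\begin{equation}\label{Xeq}
X=M-G\star\big(wF(X)\big),
\end{equation}
where $M$ is the $i$th coordinate of the convolution of $\varphi$ with a $Q$-white noise.

Fix $i$. For $0<r\le1/64$ define
\begin{gather*}
V(t,\cdot)=G_{r^{18}}X(t,\cdot),\qquad\Phi(v)=\frac r{35}\Big(\frac{(|v|-1+3r)_+}r\Big)^{35},\\
m(r)=E_Q\int_Dw\,\one_{\{|X|\ge1-r\}},\qquad I(r)=E_Q\int_Dw\,|F(X)|\,\one_{\{|F(X)|>r^{-12}\}}.
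\end{gather*}
The next lemma bounds the amount of noise spent within distance $r$ of the boundary by a quantity that involves only much smaller distances.

\begin{lem}\label{lem:level}
For $0<r\le1/64$,
\[
E_Q\int_\T\Phi(V(T_\delta,x))\,dx+c\,r^{-11}m(r)\le Cr^{23}TJ+CI(r).
\]
\end{lem}

\begin{proof}
Let $\nu$ be the measure $\one_{\{t\le T_\delta\}}G(r^{18},x-y)\,dt\,dx\,dy\,dQ$. Its mass is at most $TJ$. Call $(t,x,y,\omega)$ \emph{bad} if $|V(t,x)-X(t,y)|>r$.

\emph{Step 1: bad points are rare.} For $t\le T_\delta$ let $t_0=(t-r^{14})_+$. Write $X(t)=X^1+X^2+X^3+X^4$, where
\[
X^1=G_{t-t_0}X(t_0),\qquad X^2=M(t)-G_{t-t_0}M(t_0).
\]
The terms $X^3$ and $X^4$ are the contributions of the drift in \eqref{Xeq} during $[t_0,t]$, from the sets $\{|F(X)|\le r^{-12}\}$ and $\{|F(X)|>r^{-12}\}$ respectively. We estimate the four terms in turn.

The term $X^1$ vanishes if $t_0=0$, and otherwise it is $r^{-7}$-Lipschitz in space by \eqref{kernel}. Hence
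\begin{equation}\label{X1}
|G_{r^{18}}X^1(x)-X^1(y)|\le r^{-7}|x-y|+r^2 .
\end{equation}
This is at most $2r^{3/2}$ unless $|x-y|>r^{17/2}$, which has $\nu$-measure at most $2e^{-1/(2r)}TJ$.

Both $X^2(y)$ and $G_{r^{18}}X^2(x)$ are stochastic integrals with quadratic variation at most $\int_0^{r^{14}}2s^{-1/2}ds=4r^7$. By \eqref{expmart}, both are at most $r/8$ in modulus outside a set of $\nu$-measure $4e^{-1/(512r^5)}TJ$.

Next, $|X^3|\le r^2$. Finally, $E_Q\int_0^{T_\delta}\!\int_\T|X^4|\le r^{14}I(r)$. By Markov's inequality, $|G_{r^{18}}X^4(x)|+|X^4(y)|\le r/4$ outside a set of $\nu$-measure $8r^{13}I(r)$.

Since $2r^{3/2}+r/4+2r^2+r/4\le r$, we conclude that
\begin{equation}\label{bad}
\nu(\text{bad})\le6e^{-1/(2r)}TJ+8r^{13}I(r).
\end{equation}

\emph{Step 2: It\^o's formula.} For fixed $x$, the process $V(\cdot,x)$ is a semimartingale with drift $\frac12\partial_x^2V-G_{r^{18}}(wF(X))$. By \eqref{kernel}, up to time $T_\delta$ its quadratic variation grows at rate at most $2r^{-9}G_{r^{18}}w$. Apply It\^o's formula to $\Phi(V)$ and integrate over $x$. Since $\Phi$ is convex, $\int_\T\Phi'(V)\partial_x^2V\le0$. Therefore
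\begin{equation}\label{ito}
E_Q\int_\T\Phi(V(T_\delta,x))\,dx\le\int w(t,y)\,\Xi\,d\nu,
\end{equation}
where, with $s=(|V(t,x)|-1+3r)_+/r\in[0,3]$,
\[
\Xi=-s^{34}\sgn(V(t,x))\,F(X(t,y))+34\,r^{-10}s^{33}.
\]
Note that the drift and the It\^o correction carry the same factor $w(t,y)$.

Put $\kappa=\frac12(4r)^{-11}$, and consider a point that is not bad. If $s>0$, then $X(t,y)$ has the sign of $V(t,x)$ and $|X(t,y)|\ge1-4r$. So for every value of $s$,
\[
\Xi\le-2\kappa s^{34}+34r^{-10}s^{33}\le-\kappa s^{34}+\kappa\big(34r^{-10}/\kappa\big)^{34}=-\kappa s^{34}+Cr^{23}.
\]
If also $|X(t,y)|\ge1-r$, then $s\ge1$. At bad points we just use $\Xi+\kappa\le C(|F(X(t,y))|+r^{-11})$. In all cases,
\[
\Xi+\kappa\one_{\{|X|\ge1-r\}}\le Cr^{23}+Cr^{-12}\one_{\text{bad}}+C|F(X)|\one_{\{|F(X)|>r^{-12}\}},
\]
where $X=X(t,y)$. Multiply by $w(t,y)\le1$, integrate against $\nu$, and use \eqref{bad} and \eqref{ito}.
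\end{proof}

\begin{proof}[Proof of \eqref{goal}]
We first bound the relative entropy of $Q$. Let $S=E_Q\int_Dw|F(X)|^3$, which is finite because of the stopping. Since $I(r)\le r^{24}S$, Lemma \ref{lem:level} gives
\[
r^{-33}m(r)\le C(rTJ+r^2S).
\]
Take $r_0\le1/64$ and $r_j=2^{-j}r_0$. Splitting according to the size of $1-|X|$, we get
\[
S\le r_0^{-33}TJ+\sum_{j\ge0}r_{j+1}^{-33}m(r_j)\le r_0^{-33}TJ+Cr_0TJ+Cr_0^2S .
\]
A small absolute choice of $r_0$ yields $S\le CTJ$. By \eqref{fbound} and H\"older's inequality,
\begin{equation}\label{entropy}
E_Q\log\frac{dQ}{dP}=\frac12E_Q\int_D|f|^2\le Cd\cK^2\Big(\int_D\psi^2\Big)^{1/3}(TJ)^{2/3}.
\end{equation}
This bound does not depend on $\delta$.

Next we show that, under $Q$, the level $1-\delta$ is unlikely to be reached. Take $r=\delta$. Then $I(r)=0$ and $X^4=0$. Let $[M]$ be the $\frac15$-H\"older semi-norm of $M$ on $D$. By \eqref{increments} and Kolmogorov's theorem, $E_Q[M]$ is bounded uniformly in $\delta$. Moreover $|X^2|\le2[M]\delta^{7/5}$.

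Suppose that $|X(T_\delta,x_0)|=1-\delta$ for some $x_0$, and that $[M]\le\delta^{-2/5}/8$. By \eqref{X1} and the bounds on $X^2$ and $X^3$,
\[
|V(T_\delta,x_0)-X(T_\delta,x_0)|\le3\delta^2+\delta/2\le\delta .
\]
The function $V(T_\delta,\cdot)$ is $\delta^{-9}$-Lipschitz, so its modulus is at least $1-\frac52\delta$ on an arc of length $\delta^{10}$. Hence $\int_\T\Phi(V(T_\delta,x))\,dx\ge c\delta^{11}$. By Lemma \ref{lem:level}, this has $Q$-probability at most $C\delta^{12}TJ$.

Let $A$ be the event in \eqref{goal}. Summing over the coordinates, we have shown that $Q(A)\to1$ as $\delta\to0$. By Jensen's inequality,
\[
E_Q\log\frac{dQ}{dP}\ge Q(A)\log\frac{Q(A)}{P(A)}+Q(A^c)\log Q(A^c).
\]
Let $\delta\to0$ and use \eqref{entropy}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gauss}}
We use subadditivity and then approximate by step functions. This is the usual scheme for one-parameter Gaussian processes; see \cite[Section 6]{LS01}.

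Extend $W$ from $[0,T]\times[0,J]$ to a white noise on $\R^2$. Let $\Gamma$ be the heat kernel on the line, and set $\Gamma=G=0$ for $t\le0$. We use the stationary pinned string of \cite{MT02},
\[
U(z)=\int_{\R^2}\big(\Gamma(z-z')-\Gamma(-z')\big)\,W(dz').
\]
It has stationary increments and satisfies \eqref{increments}. Also $U(r^2t,rx)$ has the same law, as a field, as $r^{1/2}U(t,x)$.

\emph{Step 1: constant coefficients.} Fix a matrix $A$. For a rectangle $B=[0,a_1]\times[0,a_2]$, let $\cE_B$ be the function $\cE$ of $AU$ restricted to $B$. By Lemma \ref{lem:tal},
\begin{equation}\label{crude}
\cE_B(\eps)\le C(B,d)|A|^6\eps^{-6}.
\end{equation}
Let $B'$ be another such rectangle, fix $\rho,\beta>0$, and put $r=(\eps/\rho)^2$. Cover $B$ by $n$ translates of the image of $B'$ under $(t,x)\mapsto(r^2t,rx)$, with lower left corners $z_i\in B$. As $\eps\to0$ we can take
\[
n=(1+o(1))\frac{|B|}{|B'|}\,\rho^6\eps^{-6}.
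\]
On the $i$th translate, confining $A(U-U(z_i))$ to radius $\eps$ costs $\cE_{B'}(\rho)$. The family $(AU(z_i))_i$ has $s$-nets of size at most $\min(n,Cs^{-6})\le Cn^{5/6}s^{-1}$. So the correlation inequality and Lemma \ref{lem:tal} with $\alpha=1$ give
\[
\cE_B((1+\beta)\eps)\le n\,\cE_{B'}(\rho)+Cn^{5/6}(\beta\eps)^{-1}.
\]
Consequently
\[
(1+\beta)^{-6}\limsup_{\eps\to0}\eps^6\cE_B(\eps)\le\frac{|B|}{|B'|}\rho^6\cE_{B'}(\rho)+\frac{C\rho^5}\beta,
\]
where $C$ does not depend on $\rho$ or $\beta$. Let $\rho\to0$ along a sequence that realizes the lower limit, and then let $\beta\to0$. Since $B$ and $B'$ are arbitrary, $\eps^6\cE_B(\eps)/|B|$ has a finite limit $\Lambda_0(A)$ that does not depend on $B$. By \eqref{gci} and \eqref{crude},
\[
\Lambda_0(A)\le(1-\beta)^{-6}\Lambda_0(A')+C\beta^{-6}|A-A'|^6 .
\]
Hence $\Lambda_0$ is continuous.

\emph{Step 2: step functions.} Suppose that $\varphi=A_i$ on $B_i$, where finitely many rectangles $B_i$ of width at most $J/2$ partition $[0,T]\times[0,J]$. For $z$ in the closure of $B_i$, put
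\[
X_i(z)=\int_{B_i}\Gamma(z-z')A_i\,W(dz').
\]
These fields are independent. Let $z_i$ be the lower left corner of $B_i$. On $B_i$ we have
\begin{align*}
N[\varphi](z)-X_i(z)&=\int_{B_i}(G-\Gamma)(z-z')A_i\,W(dz')\\
&\qquad+\int_{D\setminus B_i}G(z-z')\varphi(z')\,W(dz'),\\
A_i(U(z)-U(z_i))-X_i(z)&=\int_{\R^2\setminus B_i}\big(\Gamma(z-z')-\Gamma(z_i-z')\big)A_i\,W(dz').
\end{align*}
The function $G-\Gamma$ is smooth for $|x|\le J/2$, and both kernels are smooth away from the origin. The space-time gradient of $\Gamma$ is square integrable outside any neighborhood of the origin. So both differences are Lipschitz in $L^2$ on compact subsets of the interior of $B_i$. By Lemma \ref{lem:negl} they are negligible. Step 1 and independence now give
\[
\lim_{\eps\to0}\eps^6\cE_{N[\varphi]}(\eps)=\sum_i\lim_{\eps\to0}\eps^6\cE_{X_i}(\eps)=\sum_i|B_i|\Lambda_0(A_i).
\]
In particular $\Lambda$ exists and equals $\Lambda_0$.

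\emph{Step 3: general $\varphi$.} Choose uniformly bounded step functions $\varphi_n\to\varphi$ almost everywhere. Anderson's inequality, together with Proposition \ref{prop:pred} for the integrand $|\varphi-\varphi_n|\,\mathrm{Id}$, gives
\[
\lim_{n\to\infty}\limsup_{\eps\to0}\eps^6\cE_{N[\varphi-\varphi_n]}(\eps)=0 .
\]
The formula follows from \eqref{gci}, Step 2 and dominated convergence.

Finally, $\lambda>0$ by the upper bound $p(\eps)\le C\exp(-c\eps^{-6})$ of \cite[Theorem 1.1]{AJM21} for $d=1$, $\sigma=1$, $g=0$. Choose a unit vector $e$ with $|A^{\mathsf T}e|=|A|$. Then $e\cdot N[A]$ has the law of $|A|$ times the scalar field. This gives $\Lambda(A)\ge\lambda|A|^6$, with equality if $d=1$. \qed

\subsection{Proof of Proposition \ref{prop:step}}
Choose an integer $m$ such that $\ell=J/(2m)$ lies between $100\sqrt\tau\,\LL$ and $200\sqrt\tau\,\LL$. For $1\le j\le2m$ consider the arcs
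\[
I_j=\big[(j-\tfrac32)\ell,(j-\tfrac12)\ell\big),\qquad O_j=I_j\cup I_{j+1},\qquad K_j=[(j-1)\ell,j\ell].
\]
Thus $K_j$ is the middle half of $O_j$. Let $\omega_j$ be the noise on $[0,\tau]\times I_j$.

Let $u^j$ solve \eqref{she} with the same initial profile as $u$ and with $\sigma$ replaced by $\one_{O_j}(x)\sigma$. Let $N^j$ be its noise term, and let $Y^j=N^j(\tau,\cdot)$. The coefficients are Lipschitz, so these fields are determined by $(\omega_j,\omega_{j+1})$ up to time $\tau$. Localization of this kind appears in \cite{CJK13}. We need it with a very small exceptional probability.

\begin{lem}\label{lem:local}
For small $\tau$,
\[
P\Big(\max_j\sup_{[0,\tau]\times K_j}|N-N^j|>\tau^3\Big)\le\exp(-c\,\LL\,\tau^{-1/2}).
\]
\end{lem}

\begin{proof}
Fix $j$ and $p\ge32$. Let $\varpi(x)=\exp(\tau^{-1/2}\dist(x,O_j^c))$, and for a field $R$ write
\[
\|R\|_*=\sup_{t\le\tau,\,x\in\T}\varpi(x)\|R(t,x)\|_p .
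\]
We have $\varpi(x)\le\varpi(y)e^{|x-y|/\sqrt\tau}$, and $\int_\T G(s,y)e^{2|y|/\sqrt\tau}dy\le2e^2$ for $s\le\tau$. By \eqref{kernel},
\[
\int_0^\tau\!\!\int_\T G(s,y)^2e^{2|y|/\sqrt\tau}\,dy\,ds\le C\sqrt\tau .
\]
The integrands of $N$ and $N^j$ differ by at most $\cD|u-u^j|$ on $O_j$. Off $O_j$, where $\varpi=1$, they differ by at most $\cM$. So \eqref{bdg} and the Lipschitz property of $b$ give
\begin{align*}
\|N-N^j\|_*&\le C\sqrt p\,\tau^{1/4}\big(\|u-u^j\|_*+1\big),\\
\|u-u^j\|_*&\le C\tau\|u-u^j\|_*+\|N-N^j\|_* .
\end{align*}
These norms are finite because $\sigma$ is bounded. Take $p=c_0\tau^{-1/2}$ with a small constant $c_0$. Then $\|N-N^j\|_*\le1$ for small $\tau$.

On $[0,\tau]\times K_j$ we have $\varpi\ge\tau^{-50}$, so $R=N-N^j$ satisfies $\|R(z)\|_p\le\tau^{50}$ there. Taking the geometric mean of this bound and \eqref{increments} gives
\[
\|R(z)-R(z')\|_p\le C\tau^{24}|z-z'|^{1/8}.
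\]
Since $R(0,\cdot)=0$, \eqref{kolm} shows that $\|\sup|R|\|_p\le\tau^{20}$ on this rectangle. By Markov's inequality, the probability in the lemma is at most $2m\tau^{17p}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Put $a=\tau^{1/4}\LL$ and $a'=C_1\tau^{3/4}\LL$. Let $B_j$ be the event that
\[
\sup_{[0,\tau]\times\T}|N^j|\le a\qquad\text{and}\qquad\Big|\int_IY^j\Big|\le a'\quad\text{for all arcs }I\subset K_j .
\]
By \eqref{tail}, the first condition fails with probability at most $C\tau^{-1/2}e^{-c\LL^2}$. When it holds, it suffices to check the second, with $C_1-2$ in place of $C_1$, for the $O(\LL^2)$ arcs whose endpoints lie in a grid of mesh $\sqrt\tau$. Each coordinate of $\int_IY^j$ is a stochastic integral with quadratic variation at most $\cM^2\tau\ell\le C\tau^{3/2}\LL$. By \eqref{expmart}, we can fix $C_1$ so that $P(B_j^c)\le\tau^6$ for small $\tau$.

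Define
\[
\xi_j=\one_{B_j}\Big(\frac1{2a'}\int_{K_j}Y^j,\ \frac1{2a}\int_{K_j}q\cdot Y^j\Big).
\]
Then $|\xi_j|\le1$. Without the indicator this vector is centered, and its second moment is at most $1$ for small $\tau$. The Cauchy--Schwarz inequality gives $|E\xi_j|\le\tau^3$. So Lemma \ref{lem:balance} applies with $\eta=\tau^3$. It yields an event of probability at least
\[
\tau^{6(d+2)m}\ge\exp(-C\tau^{-1/2})
\]
on which all the $B_j$ occur and
\[
\max_l\Big|\sum_{j\le l}\int_{K_j}Y^j\Big|\le Ca',\qquad\sum_j\int_{K_j}q\cdot Y^j\le Cam\tau^3\le\frac{\tau^2}2 .
\]
For small $\tau$, the exceptional event of Lemma \ref{lem:local} has at most half this probability. Outside it, we may replace $N^j$ by $N$ on $[0,\tau]\times K_j$ with an error of at most $\tau^3$. This gives \eqref{step}. In its second inequality, the last incomplete arc is controlled by the corresponding $B_j$.
\end{proof}

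\section{Proofs of Theorems \ref{th:main} and \ref{th:example}}\label{sec:thms}

By Section \ref{sec:girsanov}, we assume that $k=0$.

\subsection{Proof of Theorem \ref{th:main}(a)}
Apply Proposition \ref{prop:pred} with $\varphi=\sigma(\cdot,u)$, $\psi=\cM$ and radius $e^{-\cB T}\eps$. Then use \eqref{gronwall}. \qed

\subsection{Proof of Theorem \ref{th:main}(b)}
We compare $u$ with a Gaussian field by adding or splitting off a small amount of noise. Let $a=\sigma\sigma^{\mathsf T}$ and $a_0(z)=a(z,0)$, and put
\[
\theta_\delta(z)=\sup_{|v|\le\delta}|a(z,v)-a_0(z)|\le\cM^2 .
\]
This function is Lebesgue measurable, and we make it Borel by raising it to $\cM^2$ on a null set. By hypothesis $\theta_\delta\to0$ almost everywhere as $\delta\to0$ along a sequence. Set
\[
\varphi(z)=\sigma\big(z,u(z)\one_{\{|u(z)|\le\delta\}}\big).
\]
Then $|\varphi\varphi^{\mathsf T}-a_0|\le\theta_\delta$. Up to the first time that $\sup_x|u|$ reaches $\delta$, we have
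\begin{equation}\label{localeq}
u=G\star b(\cdot,u)+N[\varphi].
\end{equation}

\emph{Upper bound.} Let $c=a_0+\theta_\delta\mathrm{Id}-\varphi\varphi^{\mathsf T}$, so that $0\le c\le2\theta_\delta\mathrm{Id}$. On a product extension of the probability space, let $N'$ be the convolution of $c^{1/2}$ with an independent white noise. The martingale measure that drives $Z=N[\varphi]+N'$ has the deterministic covariance density $a_0+\theta_\delta\mathrm{Id}$. By L\'evy's characterization, $Z$ is Gaussian.

Given the original $\sigma$-field $\cF$, the field $N'$ is also Gaussian. Fix $\beta>0$. Anderson's inequality and Proposition \ref{prop:pred}, applied to $\sqrt{2\theta_\delta}\,\mathrm{Id}$, give for small $\eps$
\[
P(\|N'\|_\infty\le\beta\eps\mid\cF)\ge\exp\big(-\gamma_\delta(\beta\eps)^{-6}\big),\qquad\gamma_\delta=C\Big(\int_D\theta_\delta\Big)^{1/3}.
\]
The set $\{G\star f:\|f\|_\infty\le\cB\}$ is bounded and equicontinuous, so it has a finite $\beta$-net $f_1,\dots,f_n$. If $\|u\|_\infty\le\eps<\delta$ and $\|N'\|_\infty\le\beta\eps$, then \eqref{localeq} shows that $\|Z+\eps f_i\|_\infty\le(1+2\beta)\eps$ for some $i$. Using Anderson's inequality twice more, we get
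\[
p(\eps)\exp\big(-\gamma_\delta(\beta\eps)^{-6}\big)\le n\,P\big(\|N[\sigma(\cdot,0)]\|_\infty\le(1+2\beta)\eps\big).
\]
Apply Proposition \ref{prop:gauss}. Then let $\delta\to0$, and finally $\beta\to0$.

\emph{Lower bound.} Assume \eqref{distortion}, and fix $\beta,\eta\in(0,\frac12)$. Each matrix $a_0(z)$ is zero or invertible. So almost every $z$ with $a_0(z)\ne0$ belongs, for all small $\delta$ in our sequence, to
\[
E_\delta=\big\{z:\ a_0(z)\ge\delta\,\mathrm{Id},\ \ \theta_\delta(z)\mathrm{Id}\le\tfrac\eta2a_0(z)\big\}.
\]
We can therefore fix $\delta$ and a compact set $K\subset E_\delta$ such that
\[
\int_{D\setminus K}(|a_0|+\theta_\delta)\le\eta\cM^2TJ .
\]
For $z\in K$ and $|v|\le\delta$, the matrix $\sigma(z,v)$ has a uniformly bounded inverse. On this set we move $b$ into the term $\sigma k$ and use Section \ref{sec:girsanov} again. Thus we may assume that $b=0$ there.

Let $a_1=(1-\eta)a_0\one_K$, and now let $c=\varphi\varphi^{\mathsf T}-a_1$. On $K$ we have $\frac\eta2a_0\le c\le\frac{3\eta}2a_0$, and off $K$ we have $c=\varphi\varphi^{\mathsf T}$. Hence $c^{1/2}$ has distortion at most $2\cK$. It is bounded by a deterministic $\psi\le\cM$ with $\int_D\psi^2\le3\eta\cM^2TJ$.

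We split the noise accordingly. Let $\Pi$ be the $d\times2d$ matrix $\varphi^{-1}(a_1^{1/2},c^{1/2})$, with $\Pi=0$ where $\varphi=0$. Then $\Pi\Pi^{\mathsf T}=\mathrm{Id}$ wherever $\varphi\ne0$. Take an independent $2d$-dimensional white noise $\dot W''$, and put
\[
(\dot W^1,\dot W^2)=\Pi^{\mathsf T}\dot W+(\mathrm{Id}-\Pi^{\mathsf T}\Pi)\dot W''.
\]
By L\'evy's characterization, $W^1$ and $W^2$ are independent white noises in the extended filtration, and
\[
\varphi\dot W=a_1^{1/2}\dot W^1+c^{1/2}\dot W^2 .
\]
So $N[\varphi]=Z+N'$, where $Z$ is the convolution of $a_1^{1/2}$ with $W^1$, and $N'$ is that of $c^{1/2}$ with $W^2$.

Let $K'=\{z\in D:\dist(z,K)\ge\rho\}$. Since $K$ is compact and $G\in L^2(D)$, we can choose $\rho>0$ so that $\|G\star\one_{D\setminus(K\cup K')}\|_\infty\le\beta$. The Gaussian field $Z$ is driven only by the noise on $K$. It is therefore Lipschitz in $L^2$ on $K'$, and negligible there. Define
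\[
H=\Big\{\|Z\|_\infty\le\eps,\ \sup_{K'}|Z|\le\beta\eps\Big\}.
\]
The correlation inequality, Anderson's inequality and Proposition \ref{prop:gauss} give
\[
\liminf_{\eps\to0}\eps^6\log P(H)\ge-\cI .
\]

Now add all of $W^1$ to the filtration at time $0$. The increments of $W^2$ after time $t$ are independent of the past at time $t$ and the later increments of $W^1$, taken together. So $W^2$ remains a white noise, also under $P(\cdot\mid H)$, and $N'$ is unchanged. Proposition \ref{prop:pred} yields
\[
P(\|N'\|_\infty\le\beta\eps\mid H)\ge\exp\big(-C\eta^{1/3}(\beta\eps)^{-6}\big).
\]

Consider the event $H\cap\{\|N'\|_\infty\le\beta\eps\}$. As long as \eqref{localeq} holds, the field $v=u-Z-N'$ satisfies
\[
|v|\le\cB\,G\star\big(\one_{D\setminus K}|Z|+|N'|+|v|\big)\le\cB(2T+1)\beta\eps+\cB\,G\star|v| .
\]
Gronwall's inequality gives $|u|\le(1+C\beta)\eps$, with $C$ depending only on $\cB$ and $T$. For small $\eps$ this is less than $\delta$, so the bound holds on all of $D$. We have proved that
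\[
(1+C\beta)^{-6}\liminf_{\eps\to0}\eps^6\log p(\eps)\ge-\cI-C\eta^{1/3}\beta^{-6}.
\]
Let $\eta\to0$ and then $\beta\to0$. \qed

\subsection{Proof of Theorem \ref{th:main}(c)}
We choose the functions $q$ in Proposition \ref{prop:step} by a multiplicative weights rule, a device familiar from balancing games \cite{Spe77}.

Let $n$ be large, and put $\tau=T/n$, $t_i=i\tau$ and $N=N[\sigma(\cdot,u)]$. For $0\le i<n$ and $t\in[t_i,t_{i+1}]$, let
\[
N^{(i)}(t)=N(t)-G_{t-t_i}N(t_i),\qquad Y_i=N^{(i)}(t_{i+1}).
\]
Then $N^{(i)}$ is the noise term of the solution restarted at time $t_i$, and
\[
G_\tau N(t_j)=\sum_{i<j}G_{(j-i)\tau}Y_i .
\]

Let $\mathcal A$ be the set of triples $\alpha=(j,x,e)$, where $1\le j\le n$, the point $x$ lies in a grid of mesh $\tau^2$ on $\T$, and $e\in\{\pm e_1,\dots,\pm e_d\}$. Then $\#\mathcal A\le C\tau^{-3}$. Put
\[
\Delta_i(\alpha)=e\cdot G_{(j-i)\tau}Y_i(x)\quad\text{for }i<j,\qquad\Delta_i(\alpha)=0\quad\text{for }i\ge j.
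\]
Suppose that $Y_i$ satisfies the second inequality in \eqref{step}. Integration by parts and \eqref{kernel} give $|G_tY_i|\le C_2\tau^{3/4}\LL\,t^{-1/2}$ for $t\le T$. With $\gamma=(2C_2\tau^{1/4}\LL)^{-1}$, this means that
\begin{equation}\label{delta}
|\gamma\Delta_i(\alpha)|\le\tfrac12(j-i)^{-1/2}\qquad(i<j).
\end{equation}

We define events $A_0,\dots,A_{n-1}$ recursively. On $A_0\cap\dots\cap A_{i-1}$ the weights
\[
w_i(\alpha)=\prod_{l<i}\big(1+\gamma\Delta_l(\alpha)\big)
\]
are positive. Let $\Psi_i=\sum_\alpha w_i(\alpha)$. We can write
\[
\Psi_i^{-1}\sum_\alpha w_i(\alpha)\Delta_i(\alpha)=\int_\T q_i\cdot Y_i ,
\]
where $q_i$ is the corresponding weighted average of the kernels $\one_{\{i<j\}}G((j-i)\tau,x-\cdot)e$. It is $\cF_{t_i}$-measurable, and $\int_\T|q_i|\le1$. Let $A_i$ be the event that \eqref{step} holds for $N^{(i)}$, $Y_i$ and $q_i$.

Given $\cF_{t_i}$, the data $u(t_i,\cdot)$ and $q_i$ are fixed. The future of $u$ is the strong solution from this profile, driven by an independent noise. So Proposition \ref{prop:step} applies conditionally at every step, and
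\[
P(A_0\cap\dots\cap A_{n-1})\ge\exp(-C\tau^{-3/2}).
\]

On this event $\Psi_{i+1}\le(1+\gamma\tau^2)\Psi_i$. Since $n\gamma\tau^2\to0$, we have $w_n(\alpha)\le\Psi_n\le C\tau^{-3}$ for every $\alpha$. Now use \eqref{delta} and the inequality $y\le\log(1+y)+y^2$, valid for $|y|\le\frac12$. We obtain
\[
\gamma\,e\cdot G_\tau N(t_j)(x)=\sum_i\gamma\Delta_i(\alpha)\le\log(C\tau^{-3})+\frac14\sum_{l\le n}\frac1l\le C\LL .
\]
Thus $|G_\tau N(t_j)|\le C\tau^{1/4}\LL^2$ at the grid points. The first inequality in \eqref{step} gives the crude bound $|N(t_j)|\le Cn\tau^{1/4}\LL$. By \eqref{kernel}, the function $G_\tau N(t_j)$ therefore varies by at most $C\tau^{3/4}\LL$ between neighboring grid points.

Finally, $N=N^{(0)}$ on $[0,t_1]$, while for $j\ge1$ and $t\in[t_j,t_{j+1}]$,
\[
N(t)=G_{t-t_j}\big(G_\tau N(t_{j-1})+Y_{j-1}\big)+N^{(j)}(t).
\]
Hence $\|N\|_\infty\le C\tau^{1/4}\LL^2$. By \eqref{gronwall}, in which we may take $\cB=\cD$,
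\[
p(C\tau^{1/4}\LL^2)\ge\exp(-C\tau^{-3/2}).
\]
Given a small $\eps$, take $n=\lceil C_3\eps^{-4}\log^8(1/\eps)\rceil$ with $C_3$ large. Then $C\tau^{1/4}\LL^2\le\eps$ and $\tau^{-3/2}\le C\eps^{-6}\log^{12}(1/\eps)$. \qed

\subsection{Proof of Theorem \ref{th:example}}
Let $r_1=\frac12$, $r_{n+1}=r_n^{25}$ and $S=\bigcup_n[r_n^5,r_n]$. Define $f(y)=\int_0^y\one_S(|v|)\,dv$. For $|y|\le\eps$ we then have
\begin{equation}\label{scales}
|f(y)|\le\eps^5\quad\text{if }\eps=r_n^5,\qquad\qquad|f(y)-y|\le\eps^5\quad\text{if }\eps=r_n .
\end{equation}
Only the first coordinate of the noise enters the equation, and we now call it $W$. In scalar notation, $u_1=Z:=N[1]$ and $u_2=N[f(Z)]$. Clearly $p(\eps)\le P(\|Z\|_\infty\le\eps)$ for all $\eps$.

\emph{The scales $\eps=r_n^5$.} On $\{\|Z\|_\infty\le\eps\}$ we have $u_2=N[f(Z)\one_{\{|Z|\le\eps\}}]$. By \eqref{scales} and \eqref{tail}, for $0<\beta<1$,
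\[
p(\eps)\ge P(\|Z\|_\infty\le(1-\beta)\eps)-C\exp(-c\beta^2\eps^{-8}).
\]
Proposition \ref{prop:gauss} gives $\eps^6\log p(\eps)\to-\lambda TJ$ along this sequence. This proves the first assertion.

\emph{The scales $\eps=r_n$.} Here we show that confining $u_2$ forces the high frequencies of $Z$ to be unusually large.

Expand $Z$ and $W$ in the real orthonormal Fourier basis of $L^2(\T)$, indexed by $j\in\Z$. The coefficients satisfy $dZ_j=-\mu_jZ_j\,dt+dB_j$, where $\mu_j=2\pi^2j^2/J^2$ and the $B_j$ are independent Brownian motions. We have $\int_DZ\,dW=\sum_jH_j$ in $L^2$, where by It\^o's formula
\begin{equation}\label{Hj}
H_j=\int_0^TZ_j\,dB_j=\frac{Z_j(T)^2-T}2+\mu_j\int_0^TZ_j^2\,dt .
\end{equation}
Let $m=\lfloor J/(4\pi^2\eps^2)\rfloor$, so that $\mu_mJ\eps^2\le m/2$. On $\{\|u\|_\infty\le\eps\}$, Parseval's identity gives
\[
\sum_{|j|\le m}H_j\le\frac{J\eps^2}2-mT+\mu_mTJ\eps^2\le\frac{J\eps^2}2-\frac{mT}2 .
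\]
On the same event,
\[
\Big|\int_Df(Z)\,dW\Big|=\Big|\int_\T u_2(T,x)\,dx\Big|\le J\eps .
\]
By \eqref{scales} and \eqref{expmart}, the integral $\int_D(f(Z)-Z)\one_{\{|Z|\le\eps\}}\,dW$ exceeds $1$ in modulus with probability at most $2\exp(-c\eps^{-10})$. Combining these three facts, we find for small $\eps$ that
\begin{equation}\label{high}
p(\eps)\le P\Big(\|Z\|_\infty\le\eps,\ \sum_{|j|>m}H_j>\frac{mT}3\Big)+2\exp(-c\eps^{-10}).
\end{equation}

By \eqref{Hj}, the sum $H^{(l)}=\sum_{m<|j|\le l}H_j$ is a continuous, convex, even function of $Z$. Apply the correlation inequality to $\{\|Z\|_\infty\le\eps\}$ and $\{H^{(l)}\le mT/4\}$, and let $l\to\infty$. This bounds the first term on the right of \eqref{high} by
\begin{equation}\label{product}
P(\|Z\|_\infty\le\eps)\,\sup_lP(H^{(l)}>mT/4).
\end{equation}

It remains to estimate the last factor. Let $\vartheta=\mu_m/16$ and $|j|>m$. The covariance operator of $Z_j$ on $L^2[0,T]$ has eigenvalues $\nu_i\le\mu_j^{-2}$, by Young's inequality, and its trace is at most $T/(2\mu_j)$. The Cauchy--Schwarz inequality, applied with the exponential supermartingale of $2\vartheta H_j$, gives
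\[
Ee^{\vartheta H_j}\le\Big(E\exp\Big(2\vartheta^2\int_0^TZ_j^2\,dt\Big)\Big)^{1/2}
=\prod_i(1-4\vartheta^2\nu_i)^{-1/4}\le\exp(\vartheta^2T/\mu_j).
\]
The $H_j$ are independent and $\sum_{|j|>m}\mu_j^{-1}\le2m/\mu_m$. Therefore
\[
P(H^{(l)}>mT/4)\le\exp\Big(-\frac{\vartheta mT}4+\frac{2\vartheta^2mT}{\mu_m}\Big)=\exp\Big(-\frac{m\mu_mT}{128}\Big).
\]
Finally, $m\mu_m\sim J/(32\pi^4\eps^6)$. Together with \eqref{high}, \eqref{product} and Proposition \ref{prop:gauss}, this proves the second assertion, with $c=1/(4096\pi^4)$. \qed

\end{document}
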